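\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{Doubly periodic internal gravity-capillary waves\\ as power series in two amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider steady three-dimensional waves on the interface between two irrotational fluids of finite depth, subject to gravity and interfacial tension. Nilsson proved that, in the absence of resonances, a small superposition of two oblique linear waves can be corrected to an exact doubly periodic wave. We give a short and self-contained proof of this theorem. The wave is sought as a power series in two complex amplitudes and their conjugates, and its wave numbers as power series in the squared moduli of the amplitudes. In a Banach algebra of such series the linearized problem can be inverted term by term, and one application of the implicit function theorem gives the entire family of waves. The proof uses no center manifold, no Lyapunov-Schmidt reduction and no elliptic regularity theory, and it shows that the waves depend analytically on the amplitudes.
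\end{abstract}

\section{Introduction}

\subsection{Internal waves}
Two ideal fluids fill the region between a horizontal lid $Y=d_1$ and a horizontal bottom $Y=d_2$, with the lighter fluid on top. They meet along an interface $Y=\eta(X,Z)$, which travels with constant speed in the $X$-direction. We use the nondimensional variables of \cite{N}, in which $d_1=1$ and $d_2=-h<0$. The velocity potentials $\phi_1$ and $\phi_2$ of the upper and lower fluid satisfy
\begin{align}
\Delta\phi_j&=0&&\text{for $Y$ between $\eta$ and $d_j$},\label{gov1}\\
\phi_{jY}&=0&&\text{on }Y=d_j,\label{gov2}\\
\eta_X+(-\eta_X,1,-\eta_Z)\cdot\nabla\phi_j&=0&&\text{on }Y=\eta,\label{gov3}\\
P_2-\rho P_1+\alpha\eta-\beta\big[(\eta_X/Q)_X+(\eta_Z/Q)_Z\big]&=0&&\text{on }Y=\eta,\label{gov4}
\end{align}
where $P_j=\frac12\abs{\nabla\phi_j}^2-\phi_{jX}$ and $Q=(1+\eta_X^2+\eta_Z^2)^{1/2}$. Here $\rho\in(0,1)$ is the density ratio, and $\alpha,\beta>0$ measure gravity and interfacial tension. Fix two linearly independent unit vectors $e_k=(\cos\theta_k,\sin\theta_k)$, $k=1,2$, and put
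\[
x=e_1\cdot(X,Z),\qquad z=e_2\cdot(X,Z).
\]
A doubly periodic wave is a solution of \eqref{gov1}--\eqref{gov4} which is periodic in both $x$ and $z$.

\subsection{Previous work on doubly periodic surface waves}
The first existence theorem for doubly periodic gravity-capillary waves is due to Reeder and Shinbrot \cite{RS}, who treated symmetric diamond patterns. Craig and Nicholls \cite{CN} allowed general lattices and resonances by using a variational Lyapunov-Schmidt reduction, and their results were recently improved by Barbieri, Berti and Mazzucchelli \cite{BBM}. Nicholls and Reitich \cite{NR} proved the convergence of expansions in a single amplitude parameter. Spatial dynamics was brought to the three-dimensional problem in \cite{GM,GH}; see also \cite{AGN}. Lokharu, Seth and Wahl\'en \cite{LSW} obtained two-parameter families of waves on Beltrami flows, including irrotational flows, by multi-parameter bifurcation theory. These families were continued globally in \cite{HTW}.

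\subsection{Previous work on doubly periodic internal waves}
The theorem which we reprove is \cite[Theorem 5]{N}. Let
\begin{equation}\label{regionI}
\alpha<\Big(\rho+\frac1h\Big)\min\{\cos^2\theta_1,\cos^2\theta_2\}.
\end{equation}
There is then a linear wave $\exp(\i\kappa_0x)$ and a linear wave $\exp(\i\nu_0z)$. Under a nonresonance assumption made at the start of \cite[Section 6]{N}, the theorem provides, for all small $A,B\in\mathbb{C}$, a doubly periodic wave whose leading part is the superposition of these two waves with amplitudes $A$ and $B$. Its wave numbers are functions of $(\abs{A}^2,\abs{B}^2)$ close to $\kappa_0$ and $\nu_0$. The proof passes through a Hamiltonian formulation, a nonlinear change of variables, a center-manifold reduction, Darboux's theorem and a variational Lyapunov-Schmidt reduction. (The paper \cite{N} also discusses waves with solitary profiles, by applying known results on the Hamiltonian-Hopf bifurcation. We do not consider those waves.)

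The closest later work, and the most direct approach known to us, is that of Seth \cite{S}. He extends the method of \cite{LSW} to several layers, keeping the lattice fixed and varying the background velocity. In that method one first solves for the velocity in terms of the interface, using elliptic theory in H\"older spaces. A Lyapunov-Schmidt reduction then leads to two scalar equations. These are shown to be divisible by the respective amplitudes, and the quotients are solved by a further application of the implicit function theorem.

\subsection{Outline of paper}
We replace all of these steps by one, by solving for all values of the amplitudes at once. The unknowns are power series in
\[
w_1=A\exp(\i\kappa x),\qquad w_2=B\exp(\i\nu z)
\]
and their conjugates. The linear problem is singular only on the Fourier modes $\exp(\pm\i\kappa x)$ and $\exp(\pm\i\nu z)$. But a monomial in the mode $\exp(\i\kappa x)$ is necessarily of the form $w_1\abs{w_1}^{2a}\abs{w_2}^{2b}$, and such a term can be cancelled by adding a multiple of $\abs{w_1}^{2a}\abs{w_2}^{2b}$ to $\kappa$. The other three modes behave in the same way. Once the wave numbers are included among the unknown series, the linear problem is therefore invertible. Since we use an $\ell^1$ norm on the coefficients, its inverse is controlled by an estimate for one ordinary differential equation.

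The spaces of series are introduced in section \ref{formulation}, and the linear problem is solved in section \ref{linear}. In section \ref{waves} we apply the implicit function theorem and arrive at Theorem \ref{main}. The remarks which follow it compare the statement with that of \cite{N} and show that the nonresonance assumption cannot be removed.

The ingredients have well-known sources. Series in an amplitude and its conjugate, with a frequency depending on their product, appear in the classical proof of the Lyapunov center theorem \cite{SM}. Dividing by a small parameter and exchanging a kernel direction for a bifurcation parameter is the device of Crandall and Rabinowitz \cite{CR}. Fourier $\ell^1$ norms on a flattened strip are used for a free boundary problem in \cite{GGS}. The flattening below is that of \cite{N}, and the parity restriction is that of \cite{LSW,S}. Our contribution is to combine these ideas so that no reduction is needed.

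\section{Power series formulation of the travelling wave problem}\label{formulation}

Consider series
\[
f=\sum_{p,q\in\mathbb{N}_0^2}f_{pq}(y)\,w^p\bar w^q,\qquad w=(w_1,w_2)\in\mathbb{C}^2,\quad \abs{w_1},\abs{w_2}\le1,\quad y\in[0,1].
\]
The term with index $(p,q)$ has \emph{degree} $p_1+p_2+q_1+q_2$ and \emph{mode} $(m,n)=p-q$. For $s=0,1,2$, let $\cA^s$ be the Banach space of series with $f_{pq}\in C^s[0,1]$ and
\[
\norm{f}_s=\sum_{p,q}\sum_{r=0}^s(1+\abs{m}+\abs{n})^{s-r}\norm{f_{pq}^{(r)}}_\infty<\infty.
\]
Let $\cB^s$ be the subspace of series which do not depend on $y$. Modes add under multiplication and the weight $1+\abs{m}+\abs{n}$ is submultiplicative, so Leibniz' rule gives $\norm{fg}_s\le C\norm{f}_s\norm{g}_s$. Consequently, if $H$ is a real-analytic function near $t_0$, its Taylor series defines a smooth map $f\mapsto H(t_0+f)$ near the origin of $\cA^s$. All reciprocals, square roots and hyperbolic functions of series are understood in this sense.

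We call $f$ \emph{even} if $f_{pq}=f_{qp}$ is real for all $p,q$, and \emph{odd} if $f_{pq}=-f_{qp}$ is purely imaginary for all $p,q$. These real subspaces are marked by subscripts $e$ and $o$. Even and odd series are real-valued, and their products obey the usual rules of parity. An odd series has no terms of mode $(0,0)$.

Let $\cM$ be the space of even series in $\cB^0$ which have only terms of mode $(0,0)$ and no constant term. Its elements are the absolutely convergent real power series in $\abs{w_1}^2,\abs{w_2}^2$ which vanish at the origin. For numbers $\kappa_0,\nu_0>0$ to be chosen later and $\mu=(\mu_1,\mu_2)\in\cM^2$, put
\[
\kappa=\kappa_0+\mu_1,\qquad\nu=\nu_0+\mu_2,
\]
and define horizontal derivatives by
\begin{equation}\label{derivatives}
(\partial_X,\partial_Z)\,w^p\bar w^q=\i(m\kappa e_1+n\nu e_2)\,w^p\bar w^q.
\end{equation}
They map $\cA^s$ boundedly into $\cA^{s-1}$, depend affinely on $\mu$, reverse parity and annihilate $\cM$. If $w_1$ and $w_2$ are constant multiples of $\exp(\i\kappa x)$ and $\exp(\i\nu z)$, then $\kappa$ and $\nu$ are constants and \eqref{derivatives} gives the ordinary partial derivatives.

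We map the $j$th layer to $0<y<1$ by writing $Y=d_j+y(\eta-d_j)$. The gradient becomes
\[
\nabla_j=\Big(\partial_X-\frac{y\eta_X}{\eta-d_j}\partial_y,\ \frac{1}{\eta-d_j}\partial_y,\ \partial_Z-\frac{y\eta_Z}{\eta-d_j}\partial_y\Big).
\]
Define
\begin{align*}
\cX&=\{u=(\eta,\phi_1,\phi_2)\in\cB^2_e\times\cA^2_o\times\cA^2_o\ :\ \phi_{1y}=\phi_{2y}=0\text{ on }y=0\},\\
\cY&=(\cA^0_o)^2\times(\cB^1_o)^2\times\cB^0_e.
\end{align*}
Condition \eqref{gov2} is built into $\cX$. Let $F(u,\mu)$ consist of the left-hand sides of \eqref{gov1}, \eqref{gov3} and \eqref{gov4}, where the gradient of $\phi_j$ is replaced by $\nabla_j\phi_j$ (also in $P_j$), $\Delta\phi_j$ is replaced by $\nabla_j\cdot\nabla_j\phi_j$, and the last two expressions are evaluated at $y=1$. The components of $\nabla_j\phi_j$ belong to $\cA^1$ and are even, odd and even respectively. It follows that $F$ is a smooth map from a neighborhood of the origin in $\cX\times\cM^2$ into $\cY$. We have $F(0,\mu)=0$, and $L^\mu=\mathrm{d}_1F[0,\mu]$ is given by
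\begin{equation}\label{L}
L^\mu u=\begin{pmatrix}
d_j^{-2}\phi_{jyy}+\phi_{jXX}+\phi_{jZZ},\quad j=1,2\\[2pt]
\eta_X-d_j^{-1}\phi_{jy}\vert_{y=1},\quad j=1,2\\[2pt]
(\rho\phi_{1X}-\phi_{2X})\vert_{y=1}+\alpha\eta-\beta(\eta_{XX}+\eta_{ZZ})
\end{pmatrix}.
\end{equation}

\section{The linear problem}\label{linear}

\subsection{The dispersion relation}
For a wave vector $l=(l_1,l_2)\neq0$, let
\[
\Phi_j(l)=\frac{\i l_1\cosh(d_j\abs{l}y)}{\abs{l}\sinh(d_j\abs{l})},\qquad V(l)=\big(1,\Phi_1(l),\Phi_2(l)\big).
\]
Insert the plane wave $V(l)\exp(\i l\cdot(X,Z))$ into \eqref{L}. The first two rows vanish, and the third equals $D(l)\exp(\i l\cdot(X,Z))$, where
\[
D(l)=\alpha+\beta\abs{l}^2-\frac{l_1^2}{\abs{l}}\big(\rho\coth\abs{l}+\coth(h\abs{l})\big).
\]
Write $D_k(t)=D(te_k)$ for $t>0$. We call the modes $(\pm1,0)$ and $(0,\pm1)$ \emph{critical}, and we make the following assumptions.
\begin{itemize}
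\item[H1.] The numbers $\kappa_0,\nu_0>0$ are simple zeros of $D_1$ and $D_2$ respectively.
\item[H2.] $D(m\kappa_0e_1+n\nu_0e_2)\neq0$ for every noncritical $(m,n)\in\mathbb{Z}^2\setminus\{(0,0)\}$.
\end{itemize}
Since $D(l)=\beta\abs{l}^2+\mathcal{O}(\abs{l})$ as $\abs{l}\to\infty$, the nonresonance condition H2 concerns only finitely many modes. It implies that for some $c>0$
\begin{equation}\label{lower}
\abs{D(l)}\ge c\abs{l}^2,\qquad l=m\kappa_0e_1+n\nu_0e_2,
\end{equation}
for all the modes to which it refers.

\begin{lemma}\label{zeros}
If \eqref{regionI} holds, then each of $D_1,D_2$ has exactly one positive zero, and H1 is satisfied. Also, whenever $D_k$ has two positive zeros, both are simple.
\end{lemma}
\begin{proof}
The partial fraction expansion of $\coth$ gives, with $\tau=t^2$,
\[
D_k(t)=\alpha+\beta\tau-\cos^2\theta_k\bigg[\rho+\frac1h+2\sum_{r=1}^\infty\Big(\frac{\rho\tau}{\tau+\pi^2r^2}+\frac{h\tau}{h^2\tau+\pi^2r^2}\Big)\bigg].
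\]
If $\cos\theta_k=0$ there are no zeros. Otherwise this is a strictly convex function of $\tau\ge0$ which tends to infinity. If it is negative somewhere, as it is between two zeros, then all its zeros are simple. Under \eqref{regionI} it is negative at $\tau=0$, so it has exactly one zero.
\end{proof}

\subsection{Inversion of the linear operator}
The only estimate we need is the following.

\begin{lemma}\label{ode}
Let $\gamma\ge\gamma_0>0$, $f\in C[0,1]$ and $g\in\mathbb{C}$. The problem
\[
\chi''-\gamma^2\chi=f,\qquad\chi'(0)=0,\qquad\chi'(1)=g
\]
has a unique solution, and
\[
\gamma^2\norm{\chi}_\infty+\gamma\norm{\chi'}_\infty+\norm{\chi''}_\infty\le C(\norm{f}_\infty+\gamma\abs{g}),
\]
where $C$ depends only on $\gamma_0$.
\end{lemma}
\begin{proof}
The solution is
\[
\chi(y)=K(y,1)g-\int_0^1K(y,t)f(t)\,\mathrm{d}t,\qquad
K(y,t)=\frac{\cosh(\gamma\min\{y,t\})\cosh(\gamma-\gamma\max\{y,t\})}{\gamma\sinh\gamma}.
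\]
The kernel is positive, and the case $\chi=1$ shows that $\int_0^1K(y,t)\,\mathrm{d}t=\gamma^{-2}$. Hence $\gamma^2\norm{\chi}_\infty\le\norm{f}_\infty+\gamma\abs{g}\coth\gamma_0$. The equation now bounds $\chi''$. Finally, comparing $\chi'$ with its average over an interval of length $\delta=\gamma_0/\gamma\le1$ gives $\norm{\chi'}_\infty\le2\delta^{-1}\norm{\chi}_\infty+\delta\norm{\chi''}_\infty$.
\end{proof}

Let $\cY_0$ be the subspace of $\cY$ in which all terms have degree at least two. Let $\cX_0$ be the subspace of $\cX$ in which all terms have degree at least two and $\eta$ has no terms of critical mode. For $c=(c_1,c_2)\in\cM^2$, put
\[
\Gamma(c)=c_1(w_1+\bar w_1)+c_2(w_2+\bar w_2).
\]
The monomials of critical mode are precisely the products of $w_1$, $\bar w_1$, $w_2$ or $\bar w_2$ with a monomial in $\abs{w_1}^2,\abs{w_2}^2$. Therefore $\Gamma$ maps $\cM^2$ bijectively onto the space of series in $\cB^0_e$ whose terms have critical mode and degree at least two, and $\norm{\Gamma(c)}_0=2\norm{c_1}_0+2\norm{c_2}_0$.

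\begin{lemma}\label{iso}
Assume H1 and H2. Then the map
\[
\cX_0\times\cM^2\to\cY_0,\qquad(v,c)\mapsto L^0v+(0,0,\Gamma(c))
\]
is an isomorphism.
\end{lemma}
\begin{proof}
The map is bounded. By the preceding observation we may regard $\Gamma=\Gamma(c)$ as the unknown in place of $c$. The equation $L^0v+(0,0,\Gamma)=((f_j),(g_j),b)$, with $v=(\eta,\phi_1,\phi_2)$, then splits into one system for each monomial. We fix $(p,q)$ and denote the coefficients by the same letters as the series.

In mode $(0,0)$ the odd series have no terms, and the system is just $\alpha\eta=b$.

In any other mode put $l=m\kappa_0e_1+n\nu_0e_2$. Since $e_1$ and $e_2$ are independent, $\abs{l}$ is comparable to $1+\abs{m}+\abs{n}$. The system is
\begin{gather}
d_j^{-2}\phi_j''-\abs{l}^2\phi_j=f_j,\qquad\phi_j'(0)=0,\qquad\i l_1\eta-d_j^{-1}\phi_j'(1)=g_j,\label{mode1}\\
\i l_1\big(\rho\phi_1(1)-\phi_2(1)\big)+(\alpha+\beta\abs{l}^2)\eta+\Gamma=b.\label{mode2}
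\end{gather}
Let $\chi_j$ solve \eqref{mode1} with $\eta=0$. Then \eqref{mode1} is equivalent to $\phi_j=\chi_j+\eta\Phi_j(l)$, and \eqref{mode2} becomes
\[
D(l)\eta+\Gamma=\tilde b:=b-\i l_1\big(\rho\chi_1(1)-\chi_2(1)\big).
\]
In a critical mode $\eta=0$ by the definition of $\cX_0$, so $\Gamma=\tilde b$. In a noncritical mode $\Gamma=0$, so $\eta=\tilde b/D(l)$. In either case there is exactly one solution.

To estimate it, write
\[
[\phi]=\abs{l}^2\norm{\phi}_\infty+\abs{l}\norm{\phi'}_\infty+\norm{\phi''}_\infty,\qquad R=\abs{b}+\sum_{j=1}^2\big(\norm{f_j}_\infty+\abs{l}\abs{g_j}\big).
\]
Lemma \ref{ode}, with $\gamma=\abs{d_j}\abs{l}$, gives $[\chi_j]\le CR$ and $[\Phi_j(l)]\le C\abs{l}^2$. Thus $\abs{\tilde b}\le CR$, and by \eqref{lower}
\[
\abs{l}^2\abs{\eta}+[\phi_1]+[\phi_2]+\abs{\Gamma}\le CR,
\]
with $C$ independent of $(p,q)$. Summing over $(p,q)$ bounds the norm of the solution by the norm of the data.

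It remains to check the parities. Since $f_j,g_j$ are imaginary and $b$ is real, $\chi_j$ is imaginary and $\tilde b$ is real. Interchanging $p$ and $q$ changes the signs of $l,f_j,g_j,\chi_j,\Phi_j(l)$, and leaves $\tilde b$ and $D(l)$ unchanged. So $\eta,\Gamma$ are even and $\phi_1,\phi_2$ are odd.
\end{proof}

\section{Doubly periodic waves}\label{waves}

Assume H1 and H2. For small $\mu\in\cM^2$, consider the superposition of linear waves
\[
u_*^\mu=V(\kappa e_1)w_1+V(\nu e_2)w_2+\text{c.c.},
\]
where c.c.\ denotes the complex conjugate. Since $\Phi_j(te_k)=\i\cos\theta_k\cosh(d_jty)/\sinh(d_jt)$, this is an element of $\cX$ which depends smoothly on $\mu$. It has no term of degree zero. The derivatives \eqref{derivatives} treat $\kappa$ and $\nu$ as constants, so the plane wave calculation in section \ref{linear} gives
\[
L^\mu u_*^\mu=\big(0,0,\Gamma(D_1(\kappa),D_2(\nu))\big).
\]
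Here $D_1(\kappa)$ and $D_2(\nu)$ belong to $\cM$, because $D_1(\kappa_0)=D_2(\nu_0)=0$.

For $(\epsilon,v,\mu)$ near the origin of $\mathbb{R}\times\cX_0\times\cM^2$, define
\[
G(\epsilon,v,\mu)=\int_0^1\mathrm{d}_1F\big[t\epsilon(u_*^\mu+v),\mu\big](u_*^\mu+v)\,\mathrm{d}t.
\]
This map is smooth, and
\begin{align}
\epsilon\, G(\epsilon,v,\mu)&=F\big(\epsilon(u_*^\mu+v),\mu\big),\label{scaled}\\
G(0,v,\mu)&=L^\mu v+\big(0,0,\Gamma(D_1(\kappa),D_2(\nu))\big).\label{G0}
\end{align}
It takes values in $\cY_0$. Indeed, this is clear for \eqref{G0}, and every term of $G(\epsilon,v,\mu)-G(0,v,\mu)$ contains at least two factors from $u_*^\mu+v$ and its derivatives, and so has degree at least two.

By \eqref{G0} we have $G(0,0,0)=0$, and the derivative of $G$ with respect to $(v,\mu)$ at the origin is
\[
(v,\mu)\mapsto L^0v+\big(0,0,\Gamma(D_1'(\kappa_0)\mu_1,D_2'(\nu_0)\mu_2)\big).
\]
This is an isomorphism by H1 and Lemma \ref{iso}. The implicit function theorem therefore gives a solution $(v,\mu)$ of $G(\epsilon,v,\mu)=0$ for every small $\epsilon$, and this solution tends to zero with $\epsilon$. Fix one $\epsilon>0$, so small that $u=\epsilon(u_*^\mu+v)$ satisfies $-h<\eta<1$ and that $\kappa,\nu>0$ for all $w$. By \eqref{scaled}, $F(u,\mu)=0$.

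Now let $\abs{A},\abs{B}\le\epsilon$. Evaluate $\kappa$ and $\nu$ at $\abs{w_1}=\abs{A}/\epsilon$, $\abs{w_2}=\abs{B}/\epsilon$, and substitute
\[
w_1=\epsilon^{-1}A\exp(\i\kappa x),\qquad w_2=\epsilon^{-1}B\exp(\i\nu z)
\]
into $u$. The series and their derivatives up to order two converge uniformly, and \eqref{derivatives} gives the true horizontal derivatives. Thus $F(u,\mu)=0$ says that we have a real $C^2$ solution of \eqref{gov1}--\eqref{gov4}. All terms of $v$, $\mu$ and $u_*^\mu-u_*^0$ have degree at least two, so these series are $\mathcal{O}(\abs{A}^2+\abs{B}^2)$. Together with Lemma \ref{zeros}, this proves the following theorem.

\begin{theorem}\label{main}
Suppose that \eqref{regionI} holds and let $\kappa_0,\nu_0$ be the positive zeros of $D_1,D_2$, or more generally suppose that H1 holds. Assume the nonresonance condition H2. Then there exist $\epsilon>0$ and real power series
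\[
\kappa=\kappa(\abs{A}^2,\abs{B}^2),\qquad\nu=\nu(\abs{A}^2,\abs{B}^2),\qquad\kappa(0,0)=\kappa_0,\quad\nu(0,0)=\nu_0,
\]
with the following property. For all $A,B\in\mathbb{C}$ with $\abs{A},\abs{B}\le\epsilon$ these series converge, and \eqref{gov1}--\eqref{gov4} has a classical solution with period $2\pi/\kappa$ in $x$ and period $2\pi/\nu$ in $z$, such that
\begin{equation}\label{expansion}
(\eta,\phi_1,\phi_2)=A\exp(\i\kappa x)V(\kappa_0e_1)+B\exp(\i\nu z)V(\nu_0e_2)+\mathrm{c.c.}+\mathcal{O}(\abs{A}^2+\abs{B}^2)
\end{equation}
in the $C^2$ norm with respect to $(x,y,z)$. The solution is an absolutely convergent power series in $A\exp(\i\kappa x)$, $B\exp(\i\nu z)$ and their conjugates. The Fourier coefficients of $\eta$ at $\exp(\i\kappa x)$ and $\exp(\i\nu z)$ are exactly $A$ and $B$, so the wave is genuinely three-dimensional when $AB\neq0$.
\end{theorem}

\begin{remark}\label{compare}
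Theorem \ref{main} gives the waves of \cite[Theorem 5]{N} and of the extensions in \cite[Remark 6]{N}.
\begin{itemize}
\item The region $I_{\rho,h,\theta}$ of \cite{N} is $\alpha<\cos^2\theta\,(\rho+1/h)$, so the two cases of that theorem together are \eqref{regionI}. In the region $II_{\rho,h,\theta}$ there are two positive zeros, and either may be used by Lemma \ref{zeros}.
\item For $(s,n)\neq(0,0)$, the number $\i s$ is a mode $n$ eigenvalue in the sense of \cite{N} exactly when $D(se_1+n\nu_0e_2)=0$. A failure of H2 is therefore an additional eigenvalue $\i m\kappa_0$, which is excluded by the spectral and nonresonance assumptions of \cite[Section 6]{N}.
\item Up to nonzero real factors, $V(\kappa_0e_1)$ and $V(\nu_0e_2)$ are the $(\eta,\phi_1,\phi_2)$-components of the eigenvectors used in \cite{N}. The remaining components there are momenta, which are determined by $(\eta,\phi_1,\phi_2)$. The remainder in \eqref{expansion} takes the place of the two reduction functions.
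\item The statement in \cite{N} lists the wave number corrections as maps $(0,\epsilon_i)\to(0,\infty)$. We read this as a misprint for real functions of $(\abs{A}^2,\abs{B}^2)$, which is how they are constructed and used. Their signs are not determined there or here.
\end{itemize}
\end{remark}

\begin{remark}\label{flux}
Our potentials are themselves periodic. In \cite{N} they may instead contain a term linear in $x$, while the mean fluxes through the planes $x=\text{const}$ keep their undisturbed values. The same proof gives this normalization. Put $\hat e=(\cos\theta_1,0,\sin\theta_1)$, append $\sigma_1,\sigma_2\in\cM$ to the unknown $u$ (and to $v$), and replace $\nabla_j\phi_j$ by $U_j=\nabla_j\phi_j+\sigma_j\hat e$. Append to $F$ the parts of mode $(0,0)$ of
\[
(\eta-d_j)\int_0^1(U_j\cdot\hat e-\cos\theta_1)\,\mathrm{d}y-d_j\cos\theta_1,\qquad j=1,2.
\]
The linear operator changes only in mode $(0,0)$, where it becomes
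\[
(\eta,\sigma_1,\sigma_2)\mapsto\big(\alpha\eta+(\rho\sigma_1-\sigma_2)\cos\theta_1,\ -\eta\cos\theta_1-d_1\sigma_1,\ -\eta\cos\theta_1-d_2\sigma_2\big).
\]
This is invertible when $\alpha\neq\cos^2\theta_1(\rho+1/h)$, and in particular in both regions $I_{\rho,h,\theta_1}$ and $II_{\rho,h,\theta_1}$. The rest of the argument is unchanged.
\end{remark}

\begin{remark}\label{necessary}
The nonresonance assumption is not repeated in the statement of \cite[Theorem 5]{N}, but it cannot be omitted. Take $h=1$ and $\theta_1=-\theta_2=\pi/6$, and define $\alpha,\beta$ by
\[
\alpha+\beta=\tfrac34(1+\rho)\coth1,\qquad\alpha+3\beta=\sqrt3\,(1+\rho)\coth\sqrt3.
\]
Then $\alpha\approx0.555(1+\rho)$ and $\beta\approx0.430(1+\rho)$, so \eqref{regionI} holds. We have $\kappa_0=\nu_0=1$, $e_1+e_2=(\sqrt3,0)$ and $D(e_1+e_2)=0$.

Suppose that there were solutions of the form \eqref{expansion} with $A=B=t\to0$ and $(\kappa,\nu)\to(1,1)$. Their Fourier coefficients of mode $(1,1)$, divided by $t^2$, are bounded in $C^2$. Along a subsequence they converge to a solution of mode $(1,1)$ of the second-order Stokes problem. We write this problem in the original variables, with superscripts for the orders and $\nabla'$ for the horizontal gradient. The potentials $\phi_j^{(2)}$ are harmonic and satisfy \eqref{gov2}, and on $Y=0$
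\[
\phi^{(2)}_{jY}+\eta^{(2)}_X=\nabla'\cdot\big(\eta^{(1)}\nabla'\phi_j^{(1)}\big),\qquad
P_j^{(2)}=-\phi^{(2)}_{jX}-\eta^{(1)}\phi^{(1)}_{jXY}+\tfrac12\abs{\nabla\phi_j^{(1)}}^2.
\]
On $Y=0$, the linear wave in direction $e_k$ has coefficients $-\frac{\sqrt3}{2}e_k\coth d_j$ in $\nabla'\phi_j^{(1)}$ and $-\frac{\sqrt3}{2}\i$ in $\phi^{(1)}_{jY}$. Let $a$ be the coefficient of mode $(1,1)$ in $\eta^{(2)}$. The first equation shows that the corresponding coefficient of $\phi_j^{(2)}$ on $Y=0$ is $\i(a+\frac32\coth d_j)\coth(\sqrt3d_j)$. Since $d_j=\pm1$, the coefficient of $P_j^{(2)}$ is then $\sqrt3\,a\coth(\sqrt3d_j)+J$, where
\[
J=\tfrac{3\sqrt3}{2}\coth1\coth\sqrt3+\tfrac38\coth^21-\tfrac94>0.
\]
Condition \eqref{gov4} now reads $D(e_1+e_2)a+(1-\rho)J=0$, which is impossible. A mean flow of order $t^2$, as in Remark \ref{flux}, does not enter this calculation.
\end{remark}

\begin{thebibliography}{99}

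\bibitem{AGN}
R.~Ahmad, M.~D. Groves and D.~Nilsson.
A resonant Lyapunov centre theorem with an application to doubly periodic travelling hydroelastic waves.
arXiv:2307.07194, 2023.

\bibitem{BBM}
T.~Barbieri, M.~Berti and M.~Mazzucchelli.
Equivariant critical point theory and bifurcation of $3d$ gravity-capillary Stokes waves.
arXiv:2603.27847, 2026.

\bibitem{CN}
W.~Craig and D.~P. Nicholls.
Traveling two and three dimensional capillary gravity water waves.
\emph{SIAM J. Math. Anal.}, 32:323--359, 2000.

\bibitem{CR}
M.~G. Crandall and P.~H. Rabinowitz.
Bifurcation from simple eigenvalues.
\emph{J. Funct. Anal.}, 8:321--340, 1971.

\bibitem{GGS}
F.~Gancedo, R.~Granero-Belinch\'on and S.~Scrobogna.
Surface tension stabilization of the Rayleigh-Taylor instability for a fluid layer in a porous medium.
arXiv:1911.03331, 2019.

\bibitem{GH}
M.~D. Groves and M.~Haragus.
A bifurcation theory for three-dimensional oblique travelling gravity-capillary water waves.
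\emph{J. Nonlinear Sci.}, 13:397--447, 2003.

\bibitem{GM}
M.~D. Groves and A.~Mielke.
A spatial dynamics approach to three-dimensional gravity-capillary steady water waves.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 131:83--136, 2001.

\bibitem{HTW}
B.~Hilder, G.~To and E.~Wahl\'en.
Global bifurcation of doubly periodic gravity-capillary waves on Beltrami flows.
arXiv:2607.03282, 2026.

\bibitem{LSW}
E.~Lokharu, D.~S. Seth and E.~Wahl\'en.
An existence theory for small-amplitude doubly periodic water waves with vorticity.
\emph{Arch. Ration. Mech. Anal.}, 238:607--637, 2020.

\bibitem{NR}
D.~P. Nicholls and F.~Reitich.
On analyticity of travelling water waves.
\emph{Proc. R. Soc. A}, 461:1283--1309, 2005.

\bibitem{N}
D.~Nilsson.
Three-dimensional internal gravity-capillary waves in finite depth.
arXiv:1806.04714, 2018.

\bibitem{RS}
J.~Reeder and M.~Shinbrot.
Three-dimensional, nonlinear wave interaction in water of constant depth.
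\emph{Nonlinear Anal.}, 5:303--323, 1981.

\bibitem{S}
D.~S. Seth.
Internal doubly periodic gravity-capillary waves with vorticity.
arXiv:2302.14848, 2023.

\bibitem{SM}
C.~L. Siegel and J.~K. Moser.
\emph{Lectures on Celestial Mechanics}.
Springer-Verlag, Berlin, 1971.

\end{thebibliography}

\end{document}
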